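\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cond}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\PH}{\mathbb{P}_N^{\mathrm{H}}}
\newcommand{\GH}{\mathbb{G}_N^{\mathrm{H}}}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\GN}{\mathbb{G}_N}
\newcommand{\ZN}{\mathbb{Z}_N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\jj}{^{(j)}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\od}{\operatorname{od}}
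\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Uniform Limit Theorems for Merged Data\\ from Arbitrarily Many Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hartley-type empirical process for data merged from overlapping sources, each sampled without replacement, when duplicated records are not identified. Existing uniform limit theorems for this process take a fixed number of sources and sampling fractions bounded away from zero. We allow any number of sources, any nominal fractions and any weights, all varying with the population size $N$. For a nonatomic population law we give necessary and sufficient conditions for the uniform law of large numbers over all Glivenko--Cantelli classes, and for the uniform central limit theorem over all Donsker classes at any rate up to $\sqrt N$. For a fixed infinite family of sources the condition is the finiteness of one Lorentz-type integral, and bounded variances are not enough. We also find the best rate that any choice of weights can achieve, and show that simple weights achieve it.
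\end{abstract}

\section{Introduction}\label{sec:1}

Registries, panels and administrative files are often analyzed together. A merged file may draw on a great many overlapping lists, some of them almost completely observed and others sampled very thinly. Its inverse probability weights then range over several orders of magnitude. We ask when such data still obey the uniform law of large numbers (U-LLN) and the uniform central limit theorem (U-CLT).

We use the two-stage model of Saegusa \cite{Sae}:

\noindent $\bullet$ The population $W_1,\dots,W_N$ is an i.i.d.\ sample from a law $P$.

\noindent $\bullet$ The sample space is covered by sources $\cV\jj$, which may overlap. Source $j$ has probability $\nu\jj$ and contains $N\jj$ of the units.

\noindent $\bullet$ From source $j$, $n\jj$ units are drawn without replacement, independently of the other sources. The fraction $n\jj/N\jj$ has a nominal value $p\jj$.

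\noindent $\bullet$ The samples are merged and duplicates are not identified. Following Hartley \cite{Har}, a record $w$ from source $j$ receives the weight $\rho\jj(w)N\jj/n\jj$, where $\sum_j\rho\jj=1$. This defines a weighted empirical measure $\PH$.

The main theorem of \cite{Sae}, Theorem 3.2 there, states that $\GH=\sqrt N(\PH-P)$ converges over Donsker classes to a Gaussian process with covariance
\begin{equation}\label{eq:cov}
\upsilon_\rho(f,g)=\Cov(f,g)+\sum_j\nu\jj\frac{1-p\jj}{p\jj}\Cov\jj(\rho\jj f,\rho\jj g),
\end{equation}
where $\Cov\jj$ is the covariance given membership in source $j$. The sources are fixed and finite in number, the fractions have positive limits, and $\rho$ is fixed and piecewise constant. As in the work on stratified samples in \cite{BW,SW}, the proof applies the exchangeable bootstrap theorem \cite{PW} to one source at a time.

Other results on dependent samples mainly widen the class of designs. Uniform entropy classes are treated in \cite{BCC} and distribution functions in \cite{BLR}. Poisson sampling, including probabilities proportional to a size variable that may be close to zero, is treated in \cite{Pas}. Han and Wellner \cite{HW} formulated a Donsker theorem for general designs. Popov \cite{Pop} showed that it needs a further condition on the dependence, and such conditions are given in \cite{Pop,Han}. These last three papers assume inclusion probabilities bounded below, and they consider overlapping sources when their number is fixed. For a single function and many disjoint strata there is the central limit theorem of \cite{BF}. The closest antecedent of our conditions comes from outside sampling theory. Ledoux and Talagrand \cite{LT} proved that a multiplier independent of the data preserves the central limit theorem in every Banach space exactly when it lies in the Lorentz space $L_{2,1}$. The multipliers in merged data depend on the observations, on each other and on $N$.

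Our main contribution is a characterization. The sources, their number, the fractions and the weights may all vary with $N$. Provided that the realized fractions follow the nominal ones and $P$ is nonatomic, Theorem \ref{thm:main} gives necessary and sufficient conditions on the design for $r_N(\PH-P)$ to be bounded in probability, asymptotically tight, or asymptotically Gaussian over every Donsker class. Theorem \ref{thm:gc} does the same for the U-LLN. In the most common situations the decisive quantity is
\begin{equation}\label{eq:Lintro}
\Lambda(\rho)=\int_0^\infty\Big(\esssup_w\sum_jp\jj 1\{\rho\jj(w)>tp\jj\}\Big)^{1/2}dt .
\end{equation}
For instance, the theorem of \cite{Sae} extends to a fixed infinite family of sources if and only if $\Lambda(\rho)<\infty$. Variances do not settle the matter: the best rate valid for all Donsker classes can be $\sqrt N/\log N$ although every single mean is estimated at rate $\sqrt N$.

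A second contribution concerns the choice of weights. The best attainable rate depends on the design only through the law of the total fraction $\lambda(W)=\sum_jp\jj1\{W\in\cV\jj\}$, and we compute it. It follows that whenever some choice of weights gives the U-LLN, the classical single-frame weights give the U-CLT at the best possible rate.

Section \ref{sec:2} describes the model and the quantities in our conditions. Section \ref{sec:3} states the limit theorems, and Section \ref{sec:4} discusses their scope. The proofs are in the Appendix.

\section{Sampling and Empirical Process}\label{sec:2}

\subsection{Sampling}

Let $P$ be a probability measure on $(\cW,\mathcal A)$. The vector $W\sim P$ contains both the study variables and the variables that determine membership, so we regard sources as measurable subsets of $\cW$. For each $N$ we have a finite or countable family of sources $\cV\jj$ that covers $\cW$, with $\nu\jj=P(\cV\jj)>0$. We write $P\jj=P(\cdot\mid\cV\jj)$. The law $P$ is fixed. Every feature of the design may depend on $N$, and we suppress this in the notation.

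Let $N\jj=\#\{i\le N:W_i\in\cV\jj\}$. If $N\jj\ge1$, the sample size $n\jj\in\{1,\dots,N\jj\}$ is a measurable function of $\underline W=(W_1,\dots,W_N)$, and $\pi\jj=n\jj/N\jj$. Sources with $N\jj=0$ are omitted from every expression involving $\pi\jj$. Given $\underline W$, simple random samples without replacement are drawn independently from the sources, and $R_i\jj$ indicates that unit $i$ is drawn from source $j$.

\begin{cond}\label{c1}
There are nonrandom $p\jj\in[1/N,1]$ and a constant $\kappa\ge1$ such that the event $\Omega_N=\{\kappa^{-1}\le\pi\jj/p\jj\le\kappa\text{ for all }j\}$ has probability tending to one.
\end{cond}

To obtain Gaussian limits, and not mixtures of them, we use a stronger form.

\begin{cond}\label{c2}
Condition \ref{c1} holds and $\sup_j|\pi\jj/p\jj-1|\to0$ in probability.
\end{cond}

Both conditions hold in the setting of \cite{Sae}. For the rule $n\jj=\lceil p\jj N\jj\rceil$, Chernoff's bound gives Condition \ref{c2} as soon as $\inf_jN\nu\jj p\jj\to\infty$ and $\sum_j\exp(-N\nu\jj/8)\to0$.

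\subsection{Hartley-Type Empirical Process}

The weights $\rho\jj\ge0$ are measurable, $\rho\jj$ vanishes outside $\cV\jj$, and $\sum_j\rho\jj=1$. For a rate $1\le r_N\le\sqrt N$, put
\[
\PH=\frac1N\sum_{i=1}^N\sum_j\frac{R_i\jj\rho\jj(W_i)}{\pi\jj}\,\delta_{W_i},\qquad \ZN=r_N(\PH-P).
\]
The usual empirical measure and process are $\PN$ and $\GN$. We write $\fD$ for the collection of $P$-Donsker classes $\cF$ with $\|P\|_\cF=\sup_{f\in\cF}|Pf|<\infty$. Weak convergence and outer probability are as in \cite{VW}.

\begin{remark}
The bound on the means cannot be dropped, and it should be read into Theorem 3.2 of \cite{Sae} as well. The class of all constants is Donsker, but $\ZN$ is unbounded on it whenever $\PH1\ne1$.
\end{remark}

\subsection{Size of the Weights}

A \emph{part} of $\rho$ is a sequence $\gamma=(\gamma\jj)$ of measurable functions with $0\le\gamma\jj\le\rho\jj$. Let $\bar\gamma=\sum_j\gamma\jj$, and define
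\begin{gather*}
T_\gamma(t,w)=\sum_jp\jj1\{\gamma\jj(w)>tp\jj\},\qquad \tau_\gamma(t)=\esssup_wT_\gamma(t,w),\\
\Lambda(\gamma)=\int_0^\infty\sqrt{\tau_\gamma(t)}\,dt,\qquad a(\gamma)=\sup_j\esssup_w\frac{\gamma\jj(w)}{p\jj}.
\end{gather*}
In nominal terms, $T_\rho(t,w)$ is the expected number of records with weight above $t$ that a unit with value $w$ produces, and $a(\rho)$ is the largest weight. For a set $B$ of pairs $(w,j)$ let
\[
\mu(B)=\sum_jNp\jj P\{w:(w,j)\in B\}.
\]
Thus $\mu\{\rho>tp\}=\mu\{(w,j):\rho\jj(w)>tp\jj\}$ is the nominal expected number of records in the whole file with weight above $t$.

With the Lorentz norm $\|h\|_{2,1}=\int_0^\infty P(|h|>t)^{1/2}dt$, set for $\epsilon\ge0$
\begin{equation}\label{eq:K}
K_N(\epsilon)=\inf\Big\{\frac{\Lambda(\gamma_1)}{\sqrt N}+\|\bar\gamma_2\|_{2,1}+\|\bar\gamma_3\|_2:\ \rho=\gamma_1+\gamma_2+\gamma_3,\ \mu\{\gamma_3>0\}\le\epsilon\Big\},
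\end{equation}
where the infimum is over decompositions into parts. The errors from $\gamma_1$ cancel on averaging. The part $\gamma_2$ carries so little mass that no cancellation is needed. The part $\gamma_3$ is unlikely to be sampled at all, and it acts as a bias.

\section{Limit Theorems: Uniform LLN and CLT}\label{sec:3}

The form of $\Lambda$ has a simple explanation. The records with weights between $t$ and $2t$ come from a subsample with fraction at most $\tau_\rho(t)$, so they cause an error of order at most $t\sqrt{\tau_\rho(t)/N}$. For one function, the errors at different scales $t$ add in squares. A Donsker class, however, can contain functions fitted to all scales at once, each scale in the region where it does most harm. The errors then add linearly, and the supremum over $w$ falls inside the integral.

For sufficiency we compare all sources simultaneously with a Poisson sample, and then group the records by weight and not by source. The grouping is the one used in the classical multiplier inequality \cite[Lemma 2.9.1]{VW}. For necessity we test $\ZN$ on sums of narrow spikes, one for each scale, in the spirit of \cite{LT}. The resulting inequalities produce a decomposition as in \eqref{eq:K}. Its third part comes from an exhaustion argument of Nikishin's type \cite{Nik}.

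\subsection{Uniform Law of Large Numbers}

\begin{thm}\label{thm:gc}
Assume Condition \ref{c1}. If
\begin{equation}\label{eq:lln}
\mu\{\rho>\delta Np\}\to0\quad\text{for every }\delta>0,
\end{equation}
then $\|\PH-P\|_\cF\to0$ in outer probability for every $P$-Glivenko--Cantelli class $\cF$ with an integrable envelope. If $P$ is nonatomic, \eqref{eq:lln} is also necessary for this conclusion.
\end{thm}

\subsection{Uniform Central Limit Theorem}

Consider the two conditions
\begin{align}
r_NK_N(\epsilon)&=O(1)&&\text{for every }\epsilon>0,\tag{K}\label{K}\\
\mu\{\rho>\delta Np/r_N\}&\to0&&\text{for every }\delta>0.\tag{L}\label{L}
\end{align}
The second says that no single record has visible mass in $\ZN$.

\begin{thm}\label{thm:main}
Assume Condition \ref{c1}, and let $P$ be nonatomic.
\begin{itemize}
\item[(i)] $\|\ZN\|_\cF=O_{P^*}(1)$ for every $\cF\in\fD$ if and only if \eqref{K} holds.
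\item[(ii)] $\ZN$ is asymptotically tight in $\ell^\infty(\cF)$ for every $\cF\in\fD$ if and only if \eqref{K} and \eqref{L} hold.
\item[(iii)] Under Condition \ref{c2}, \eqref{K} and \eqref{L} hold if and only if, for every $\cF\in\fD$, each subsequence of $\ZN$ has a further subsequence that converges weakly in $\ell^\infty(\cF)$ to a tight centered Gaussian process.
\end{itemize}
In each case the conditions are sufficient for arbitrary $P$, and for nonatomic $P$ their failure is witnessed by a countable class.
\end{thm}

Subsequences appear in (iii) because the designs for different $N$ are unrelated. The next two results identify the limit and reduce the conditions to the integral \eqref{eq:Lintro}.

\subsubsection{Regular Weights}

Call a sequence of parts $\gamma$ \emph{regular} if
\begin{equation}\label{eq:reg}
\Lambda(\gamma)=O(\sqrt N/r_N)\qquad\text{and}\qquad a(\gamma)=o(N/r_N).
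\end{equation}
If $\rho$ is regular, then \eqref{K} and \eqref{L} clearly hold.

\begin{thm}\label{thm:reg}
\begin{itemize}
\item[(i)] Assume Condition \ref{c2}, let $\rho$ be regular and let $\cF\in\fD$. If $(r_N^2/N)\upsilon_\rho(f,g)\to\upsilon(f,g)$ for all $f,g\in\cF$, then $\ZN$ converges weakly in $\ell^\infty(\cF)$ to a tight centered Gaussian process with covariance $\upsilon$.
\item[(ii)] Assume Condition \ref{c1}, and let $P$ be nonatomic. Suppose that for each large $N$ the weights are constant on the cells $C$ of a finite partition, with $Np\jj P(C)\ge4$ whenever $\rho\jj>0$ on $C$. Then \eqref{K} is equivalent to $\Lambda(\rho)=O(\sqrt N/r_N)$, and \eqref{L} is equivalent to $a(\rho)=o(N/r_N)$.
\end{itemize}
\end{thm}

\subsubsection{A Fixed Family of Sources}

The following theorem does not need Condition \ref{c1}. Its assumption on the sample sizes holds for $n\jj=\lceil p\jj N\jj\rceil$. For finitely many sources $\Lambda(\rho)$ is finite, and we recover the U-CLT of \cite{Sae}.

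\begin{thm}\label{thm:fixed}
Let the sources, the weights and the numbers $p\jj\in(0,1]$ be independent of $N$. Suppose that $\pi\jj\to p\jj$ in probability for each $j$, and that $\Pr(\pi\jj\ge p\jj/\kappa\text{ for all }j)\to1$ for some $\kappa\ge1$.
\begin{itemize}
\item[(i)] If $\Lambda(\rho)<\infty$, then for every $\cF\in\fD$ the process $\GH$ converges weakly in $\ell^\infty(\cF)$ to a tight centered Gaussian process with covariance \eqref{eq:cov}.
\item[(ii)] If $\Lambda(\rho)=\infty$ and $P$ is nonatomic, there is a countable $\cF\in\fD$ for which $\|\GH\|_\cF$ is not bounded in probability.
\end{itemize}
\end{thm}

\begin{ex}[Bounded variances are not enough]
Let $P$ be nonatomic and $n\jj=\lceil p\jj N\jj\rceil$. Take $\cV^{(0)}=\cW$ with $p^{(0)}=1/2$, and disjoint sources $\cV^{(k)}$, $k\ge1$, with $p^{(k)}=4^{-k}$. On $\cV^{(k)}$ put $\rho^{(k)}=c_k2^{-k}$ with $0\le c_k\le1$, and give the remaining weight to source $0$. Every unit lies in at most two sources. Since $\sum_j(\rho\jj)^2/p\jj\le3$, we have $\Var(\GH f)\le4Pf^2$ for all $f$ and $N$. For $t\ge2$ we have $\sqrt{\tau_\rho(t)}=\max_k2^{-k}1\{t<c_k2^k\}$, and this maximum is at least half the corresponding sum. Hence
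\[
\tfrac12\sum_kc_k-1\le\Lambda(\rho)\le\sum_kc_k+3 .
\]
The U-CLT therefore holds for all of $\fD$ exactly when $\sum_kc_k<\infty$. It fails for $c_k=1/k$.

Now partition $\cW$ into $\lfloor\log_4\sqrt N\rfloor$ such sources of equal probability, with $c_k=1$. By Theorems \ref{thm:main} and \ref{thm:reg}, the best rate valid for all of $\fD$ is $\sqrt N/\log N$. No greater loss is possible under Condition \ref{c1}. Indeed, if $\sum_j(\rho\jj)^2/p\jj\le\sigma^2$, then $\tau_\rho(t)\le\min(1/t,\sigma^2/t^2)1\{t<N\}$, so $\Lambda(\rho)\le2+\sigma\log N$.
\end{ex}

\subsubsection{Optimal $\rho$}

Let $\lambda(w)=\sum_jp\jj1\{w\in\cV\jj\}$, assumed finite, and put
\[
d_N=\inf\{d>0:P(N\lambda<1/d)\le d\},\qquad r_N^\circ=\min(\sqrt N,d_N^{-1/2}).
\]
Thus $r_N^\circ\to\infty$ exactly when $N\lambda(W)\to\infty$ in probability. We consider weights such that, for a constant $C$,
\begin{equation}\label{eq:bal}
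\rho\jj\le Cp\jj\max(1,1/\lambda)\quad\text{for all }j.
\end{equation}
The single-frame weights $\rho\jj=p\jj1_{\cV\jj}/\lambda$ of \cite{Ban,KA} satisfy this with $C=1$. The weights of \cite[Proposition 3.1]{Sae}, proportional to $p\jj/(1-p\jj)$, satisfy it with $C=2$.

\begin{thm}\label{thm:opt}
\begin{itemize}
\item[(i)] For any weights, \eqref{K} implies $r_N=O(r_N^\circ)$, and \eqref{eq:lln} implies $r_N^\circ\to\infty$.
\item[(ii)] Weights with \eqref{eq:bal} satisfy \eqref{K} for $r_N=r_N^\circ$. If $r_N^\circ\to\infty$, they also satisfy \eqref{L} at this rate.
\end{itemize}
\end{thm}

Under Condition \ref{c2} and for nonatomic $P$ there are therefore only two possibilities. If $N\lambda(W)$ does not tend to infinity in probability, no weights give the U-LLN for all classes. If it does, the weights above give the U-CLT at rate $r_N^\circ$, and no weights give a rate $r_N\le\sqrt N$ of larger order.

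In particular, the rate $\sqrt N$ is attainable exactly when $P(\lambda<c)=O(1/N)$ for some $c>0$. This can happen even if every $p\jj$ tends to zero. For finitely many fixed sources whose fractions vanish at different speeds, the rate is $\sqrt{N\lambda_*}$ whenever this diverges, where $\lambda_*$ is the essential infimum of $\lambda$.

\section{Discussion}\label{sec:4}

The number of sources and the smallest sampling fraction do not by themselves govern uniform convergence for merged data. What matters is how the weights are spread over scales and over the sample space. With weights satisfying \eqref{eq:bal}, only the total fraction $\lambda$ is relevant.

Our necessary conditions concern all Donsker classes together. A particular class may behave better, and the limit at rate $r_N^\circ$ can be degenerate when the thinly sampled region shrinks with $N$. Some restriction on atoms is natural in the converses, since on a finite sample space every class is finite dimensional. The membership variables may be discrete, as long as the law of the whole vector $W$ is nonatomic. We have not characterized designs whose realized fractions are not comparable to nonrandom ones, and we have not treated calibration.

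\appendix

\section{Sufficiency}\label{app:A}

We write $r=r_N$ and $\od(p)=(1-p)/p$. For a part $\gamma$ let
\[
\Delta(\gamma)f=\frac1N\sum_{i=1}^N\zeta_if(W_i),\qquad \zeta_i=\sum_j\Big(\frac{R_i\jj}{\pi\jj}-1\Big)\gamma\jj(W_i).
\]
Then $\Delta$ is additive in $\gamma$, and $\ZN=(r/\sqrt N)\GN+r\Delta(\rho)$. We shall use
\begin{equation}\label{eq:elem}
T_\gamma(t,\cdot)\le\frac{\bar\gamma}t,\qquad \Lambda(\gamma+\gamma')\le2\Lambda(\gamma)+2\Lambda(\gamma'),\qquad \sum_j\frac{(\gamma\jj)^2}{p\jj}\le\Lambda(\gamma)^2\ \text{ a.e.}
\end{equation}
The first two are immediate. The sum in the third equals $\int2tT_\gamma\,dt\le\int2t\tau_\gamma(t)\,dt$, and $t\sqrt{\tau_\gamma(t)}\le\int_0^t\sqrt{\tau_\gamma}$. The same argument gives $\|h\|_2\le\|h\|_{2,1}$.

Let $\varepsilon_i$ be independent Rademacher variables. For a class $\cF$ with minimal measurable envelope $F$, put
\[
\psi_\cF(n)=E^*\Big\|\sum_{i=1}^n\varepsilon_if(W_i)\Big\|_\cF,\qquad D(\cF)=\sup_{n\ge1}\frac{\psi_\cF(n)}{\sqrt n}.
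\]
Let $\cF_\delta=\{f-g:f,g\in\cF,\ \|f-g\|_2<\delta\}$. We need the following standard facts from \cite[Section 2.3]{VW}. A class $\cF\in\fD$ is totally bounded in $L_2(P)$, and
\begin{equation}\label{eq:don}
D(\cF)<\infty,\qquad\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac{\psi_{\cF_\delta}(n)}{\sqrt n}=0,\qquad\lim_{x\to\infty}x^2P(F>x)=0 .
\end{equation}
By the last property, $\omega(x)=\sup\{P(F1_A)/\sqrt{P(A)}:0<P(A)\le x\}$ is bounded and tends to $0$ with $x$. Since $E[|\zeta_i|\mid\underline W]\le2\bar\gamma(W_i)$,
\begin{equation}\label{eq:crude}
E^*\|\Delta(\gamma)\|_\cF\le2P(\bar\gamma F)\le2\,\omega\big(P(\bar\gamma>0)\big)\|\bar\gamma\|_{2,1}.
\end{equation}
The first inequality holds for every class.

Measurability is handled as follows. Suppose $PF<\infty$. For $c\in\mathbb Q^N$ let $\Phi(c)$ be the minimal measurable majorant of $\|\sum_ic_if(W_i)\|_\cF$. Almost surely $\Phi$ is a seminorm on $\mathbb Q^N$ bounded by $\sum_i|c_i|F(W_i)$. It extends to a seminorm on $\mathbb R^N$ that is measurable in $\underline W$ and dominates $\|\sum_ic_if(W_i)\|_\cF$ for all $c$. Coordinate projections are perfect \cite[Lemma 1.2.5]{VW}, so $E\Phi((\varepsilon_i1\{i\in I\})_i)=\psi_\cF(|I|)$ for each nonrandom set $I$.

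In the next three lemmas the $p\jj$ are any numbers in $(0,1]$, and $\Omega_N^-=\{\pi\jj\ge p\jj/\kappa\text{ for all }j\}$. We write $S(q)$ for the sum of a Poisson$(q)$ number of Rademacher variables. Different subscripts on $S$ denote independent variables.

\begin{lemma}\label{lem:comp}
Let $\zeta_i'=\sum_j\gamma\jj(W_i)S_{ij}(p\jj)/p\jj$. On $\Omega_N^-$ we have $E[\Phi(\zeta)\mid\underline W]\le4\kappa E[\Phi(\zeta')\mid\underline W]$.
\end{lemma}

\begin{proof}
Write $X\preceq Y$ if $E\phi(X)\le E\phi(Y)$ for all convex $\phi$. This order is preserved by linear maps and by independent sums. Viewing $S$ as a compound Poisson process and applying Jensen's inequality, we get
\begin{equation}\label{eq:S}
S(q)\preceq S(q')\quad\text{and}\quad S(q')/q'\preceq S(q)/q\qquad(0<q\le q').
\end{equation}
Fix $\underline W$ and a source with $M$ units, of which $n=\pi M$ are drawn. Let $u_l$ and $u_{lk}$ be independent and uniform on the standard basis of $\mathbb R^M$. Hoeffding's theorem states that the sum of a sample without replacement is dominated, in the order $\preceq$, by the sum of a sample with replacement; see \cite[Theorem 4]{Hoe}, and \cite[Proposition A.1.9]{VW} for vectors. Together with symmetrization, it gives
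\[
(R_i-\pi)_{i\le M}\preceq\sum_{l\le n}(u_l-Eu_l)\preceq2\sum_{l\le n}\varepsilon_lu_l .
\]
We now use Le Cam's Poissonization. Let $Y_l=\sum_{k\le m_l}\varepsilon_{lk}u_{lk}$, where the $m_l$ are independent Poisson$(1)$ variables. Then $E[Y_l\mid\varepsilon_{l1},u_{l1}]=(1-e^{-1})\varepsilon_{l1}u_{l1}$. Since $2/(1-e^{-1})<4$ and the vectors are centered, $(R_i-\pi)_i\preceq4\sum_lY_l$. The coordinates of $\sum_lY_l$ are independent copies of $S(\pi)$. If $\pi\ge p/\kappa$, then \eqref{eq:S} gives $S(\pi)/\pi\preceq\kappa S(p/\kappa)/p\preceq\kappa S(p)/p$. Multiply by $\gamma\jj(W_i)$ and add over the independent sources. Infinitely many sources are allowed because both series converge in conditional mean.
\end{proof}

\begin{lemma}\label{lem:max}
Let $D(\cF)\le D<\infty$. Then
\begin{equation}\label{eq:max1}
\sqrt N\,E^*\big[\|\Delta(\gamma)\|_\cF1_{\Omega_N^-}\big]\le12\kappa D\Lambda(\gamma).
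\end{equation}
If also $\psi_\cF(n)\le\eta\sqrt n$ for all $n\ge M$, then for every $L\ge1$ the left side is at most
\begin{equation}\label{eq:max2}
4\kappa\Big\{\Big(3\eta+\frac{2D}L\Big)\Lambda(\gamma)+DL\sqrt{\frac MN}\,\big(\Lambda(\gamma)+a(\gamma)\big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\zeta_i'=\int_0^{a(\gamma)}\sum_j1\{\gamma\jj(W_i)>tp\jj\}S_{ij}(p\jj)\,dt$. Given $\underline W$, the integrands are independent over $i$ and distributed as $S(T_\gamma(t,W_i))$. Lemma \ref{lem:comp} and \eqref{eq:S} yield
\begin{equation}\label{eq:layer}
N\,E^*\big[\|\Delta(\gamma)\|_\cF1_{\Omega_N^-}\big]\le4\kappa\int_0^{a(\gamma)}E\Phi\big((S_i(\tau_\gamma(t)))_i\big)\,dt ,
\end{equation}
where the multipliers on the right are independent of $\underline W$.

Fix $\tau>0$, and put $q_x=\Pr(|S(\tau)|>x)$ and $x_0=\max(1,\sqrt\tau)$. Then $q_x\le\min(1,\tau)$. Since $ES(\tau)^4=\tau+3\tau^2$, also $q_x\le4\tau x_0^2/x^4$. Therefore
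\[
\int_0^\infty\sqrt{q_x}\,dx\le3\sqrt\tau,\qquad\int_{Lx_0}^\infty\sqrt{q_x}\,dx\le\frac{2\sqrt\tau}L .
\]
By symmetry $S_i(\tau)$ is distributed as $\varepsilon_i\int_0^\infty1\{|S_i(\tau)|>x\}dx$. Hence $E\Phi((S_i(\tau))_i)\le\int_0^\infty E\psi_\cF(B_x)\,dx$, where $B_x$ is binomial$(N,q_x)$. As $E\psi_\cF(B_x)\le D\sqrt{Nq_x}$, this is at most $3D\sqrt{N\tau}$, which proves \eqref{eq:max1}. For $x\le Lx_0$ we may instead use $\psi_\cF(n)\le\eta\sqrt n+D\sqrt M$. The bound becomes $(3\eta+2D/L)\sqrt{N\tau}+DL\sqrt M(1+\sqrt\tau)$, and \eqref{eq:layer} gives \eqref{eq:max2}.
\end{proof}

For $f\in L_2(P)$ put $y_j=\gamma\jj f$. Let $U_j$ be $N\jj/N$ times the variance of $y_j$ over the units of source $j$, with divisor $N\jj-1$, and let $U_j=0$ if $N\jj\le1$. Then $0\le U_j\le2\PN y_j^2$, and
\[
\sigma_N^2:=\Var\big(r\Delta(\gamma)f\mid\underline W\big)=\frac{r^2}N\sum_j\od(\pi\jj)U_j .
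\]

\begin{lemma}\label{lem:reg}
Let $\gamma$ be regular and $\Pr(\Omega_N^-)\to1$.
\begin{itemize}
\item[(a)] On each $\cF\in\fD$, $r\Delta(\gamma)$ is asymptotically equicontinuous for the $L_2(P)$ metric.
\item[(b)] For $f\in L_2(P)$, $E[e^{\mathrm ir\Delta(\gamma)f}\mid\underline W]-e^{-\sigma_N^2/2}\to0$ in probability.
\item[(c)] Under Condition \ref{c2}, $\sigma_N^2-(r^2/N)\sum_j\nu\jj\od(p\jj)\Var\jj(y_j)\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:max2} to $\cF_\delta$ with $D=2D(\cF)$, and multiply by $r/\sqrt N$. By \eqref{eq:reg} the second term vanishes as $N\to\infty$. By \eqref{eq:don} the first is arbitrarily small for large $L$ and small $\delta$.

(b) By \eqref{eq:elem} there is a constant $C$ such that
\begin{equation}\label{eq:g}
\frac{r^2}N\sum_j\frac{(\gamma\jj)^2}{p\jj}\le C\quad\text{a.e.}
\end{equation}
Work conditionally on $\underline W$, on $\Omega_N^-$. Then $r\Delta(\gamma)f=\sum_jX_j$, where the $X_j$ are independent, and $X_j$ is the centered total of a simple random sample from the numbers $x_{ij}=ry_j(W_i)/(N\pi\jj)$. Put $v_j=\pi\jj\sum_ix_{ij}^2$. By Hoeffding's theorem $\Var X_j\le v_j$, and $\sum_jv_j\le\kappa C\PN f^2$. This variance bound allows us to approximate $f$ in $L_2(P)$, so we may assume that $f$ is bounded. Then $\sum_jv_j$ is bounded, and $|x_{ij}|\le e_N$ for a nonrandom $e_N\to0$.

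It suffices to show that $\sum_j|Ee^{\mathrm iX_j}-e^{-\Var X_j/2}|\to0$. Hoeffding's theorem gives $EX_j^4\le3v_j^2+4e_N^2v_j$, so $E|X_j|^3\le v_j(3v_j+4e_N^2)^{1/2}$. By Taylor's formula the terms with $v_j\le\delta$ add up to at most $\{(3\delta+4e_N^2)^{1/2}+\delta\}\sum_jv_j$. There are $O(1/\delta)$ other terms, and they tend to zero uniformly. To see this, take any sequence of such terms along which $\Var X_j$ converges. If the limit is zero, the claim is trivial. Otherwise use H\'ajek's theorem \cite{Haj}: the standardized total of a simple random sample is asymptotically normal if the largest centered population value is of smaller order than the standard deviation of the total. Finally let $\delta\downarrow0$.

(c) We have $|\od(\pi\jj)-\od(p\jj)|=o_P(1)/p\jj$ uniformly in $j$. By \eqref{eq:g} we may thus replace $\od(\pi\jj)$ by $\od(p\jj)$ in $\sigma_N^2$. Write
\[
U_j-\nu\jj\Var\jj(y_j)=(\PN-P)y_j^2+V_j,\qquad V_j=U_j-\PN y_j^2+\nu\jj(P\jj y_j)^2 .
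\]
The first terms contribute $(\PN-P)(g_Nf^2)$ for some $0\le g_N\le C$. This tends to zero in probability by uniform integrability.

Given $N\jj=m\ge2$, the variable $\PN y_j^2-U_j$ is $m/N$ times the $U$-statistic with kernel $y_j(w)y_j(w')$. This statistic has mean $(P\jj y_j)^2$ and variance at most $(2/m)(P\jj y_j^2)^2$. Checking $m\le1$ directly, we get for all $m$
\[
E\Big[\big|U_j-\PN y_j^2+\tfrac mN(P\jj y_j)^2\big|\ \Big|\ N\jj=m\Big]\le\frac{2\sqrt m}NP\jj y_j^2 .
\]
Also $E|N\jj/N-\nu\jj|\le(\nu\jj/N)^{1/2}$ and $E|V_j|\le2Py_j^2$. Hence
\[
E|V_j|\le3Py_j^2\min\{1,(N\nu\jj)^{-1/2}\}.
\]
Fix $M>1$ and consider $(r^2/N)\sum_j\od(p\jj)E|V_j|$. By \eqref{eq:g}, the sources with $N\nu\jj>M$ or $p\jj\ge1-1/M$ contribute at most $3CPf^2/\sqrt M$. The other sources contribute at most $3CP(f^21_A)$, where $A$ is their union. Given $W_1\in A$, with probability at least $(1-M/N)^{N-1}$ the first unit is alone in one of these sources, and then $\pi\jj/p\jj>1+1/M$. So Condition \ref{c2} forces $P(A)\to0$. Let $N\to\infty$ and then $M\to\infty$.
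\end{proof}

Define $\upsilon_\gamma$ by \eqref{eq:cov} with $\gamma$ in place of $\rho$. Whenever the conclusions of (b) and (c) hold, conditioning on $\underline W$ and the ordinary central limit theorem give
\begin{equation}\label{eq:cf}
E\exp\Big\{\mathrm i\Big(\frac r{\sqrt N}\GN f+r\Delta(\gamma)f\Big)\Big\}-\exp\Big\{-\frac{r^2}{2N}\upsilon_\gamma(f,f)\Big\}\to0 .
\end{equation}
The second exponent is bounded, by \eqref{eq:g}.

\begin{proof}[Proof of Theorem \ref{thm:gc}, sufficiency]
Choose $a=a_N\to\infty$ with $a/N\to0$ and $\mu\{\rho>ap\}\to0$. Let $\gamma=\rho1\{\rho\le ap\}$. Since $Np\jj\ge1$, the part $\rho-\gamma$ vanishes outside a set of probability at most $\mu\{\rho>ap\}$. So $E^*\|\Delta(\rho-\gamma)\|_\cF\to0$ by the first inequality in \eqref{eq:crude}.

By \eqref{eq:S}, $\gamma\jj S(p\jj)/p\jj\preceq aS(\gamma\jj/a)$. Therefore $\zeta'\preceq(aS_i(1/a))_i$ given $\underline W$. Separate the multipliers with $|S_i(1/a)|=1$ from the rest, and note that $E|S(1/a)|1\{|S(1/a)|\ge2\}\le a^{-2}$. Lemma \ref{lem:comp} gives
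\[
E^*\big[\|\Delta(\gamma)\|_\cF1_{\Omega_N}\big]\le4\kappa\Big\{\frac aNE\psi_\cF(B)+\frac{PF}a\Big\},
\]
where $B$ is binomial with mean at most $N/a$. For a Glivenko--Cantelli class with integrable envelope, $E^*\|\mathbb P_n-P\|_\cF\to0$, and hence $\psi_\cF(n)=o(n)$ \cite[Lemma 2.3.6]{VW}. Thus $\psi_\cF(n)\le\eta n+C_\eta$ for each $\eta>0$, and the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Fix $\epsilon>0$ and $\cF\in\fD$. By \eqref{K} there are a constant $C$ and decompositions $\rho=\gamma_1+\gamma_2+\gamma_3$ with
\[
\Lambda(\gamma_1)/\sqrt N+\|\bar\gamma_2\|_{2,1}+\|\bar\gamma_3\|_2\le C/r,\qquad\mu\{\gamma_3>0\}\le\epsilon .
\]
Let $\mathcal E_N$ be the event that $\Omega_N$ occurs and $R_i\jj\gamma_3\jj(W_i)=0$ for all $i,j$. Then $\Pr(\mathcal E_N^c)\le\kappa\epsilon+o(1)$. On $\mathcal E_N$, for every part $\gamma\le\gamma_3$,
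\begin{equation}\label{eq:bias}
r\Delta(\gamma)f=-rP(\bar\gamma f)-\frac r{\sqrt N}\GN(\bar\gamma f).
\end{equation}
Since $0\le\bar\gamma\le1$, symmetrization and the contraction principle give, for any class $\cG$ with an integrable envelope,
\begin{equation}\label{eq:contr}
E^*\sup_{f\in\cG}|\GN(\bar\gamma f)|\le2\psi_\cG(N)/\sqrt N .
\end{equation}

(i) Use \eqref{eq:max1} for $\gamma_1$ and \eqref{eq:crude} for $\gamma_2$. For $\gamma_3$ use \eqref{eq:bias}, \eqref{eq:contr} and the Cauchy--Schwarz inequality. This shows that $\|\ZN\|_\cF1_{\mathcal E_N}=O_{P^*}(1)$, and $\epsilon$ is arbitrary.

(ii) By \eqref{L} we can choose $e=e_N\to0$ with $\mu\{\rho>eNp/r\}\le e^2$ for large $N$. Let
\[
A'=\{w:\rho\jj(w)>eNp\jj/r\text{ for some }j\},\qquad A=A'\cup\{\bar\gamma_2+\bar\gamma_3>1/(er)\}.
\]
Then $P(A')\le e^2$ and $P(A)\le(1+C^2)e^2$. Put
\[
\gamma_1'=\gamma_11\{\gamma_1>eNp/r\},\qquad\tilde\rho=\gamma_1-\gamma_1'+(\gamma_2+\gamma_3)1_{A^c}.
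\]
We have $a(\tilde\rho)\le eN/r$, and by \eqref{eq:elem}
\[
\Lambda\big((\gamma_2+\gamma_3)1_{A^c}\big)\le\int_0^{eN/r}(ert)^{-1/2}dt=2\sqrt N/r .
\]
So $\tilde\rho$ is regular.

The remainder is $\rho-\tilde\rho=\gamma_1'+\gamma_21_A+\gamma_31_A$. By \eqref{eq:elem}, $\bar\gamma_1'\le r\Lambda(\gamma_1)^2/(eN)\le C^2/(er)$ a.e. As $\bar\gamma_1'$ vanishes outside $A'$, we get $\|\bar\gamma_1'\|_{2,1}\le C^2/r$. Since $\omega(P(A))\to0$, \eqref{eq:crude} shows that $r\Delta(\gamma_1')$ and $r\Delta(\gamma_21_A)$ tend to zero in outer probability, uniformly on $\cF$. For $\gamma=\gamma_31_A$ we use \eqref{eq:bias}. Its first term is at most $C\|f1_A\|_2$ in absolute value, which tends to zero uniformly on the totally bounded set $\cF$. Its second term is asymptotically equicontinuous by \eqref{eq:contr} and \eqref{eq:don}, and has variance at most $P(f^21_A)\to0$ for each $f$. Consequently
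\begin{equation}\label{eq:approx}
\Big\|\ZN-\frac r{\sqrt N}\GN-r\Delta(\tilde\rho)\Big\|_\cF1_{\mathcal E_N}=o_{P^*}(1).
\end{equation}
By Lemma \ref{lem:reg}(a), and because $\epsilon$ is arbitrary, $\ZN$ is asymptotically equicontinuous. Together with (i), this gives asymptotic tightness \cite[Theorem 1.5.7]{VW}.

(iii) The marginals of $\ZN$ are measurable. By Prohorov's theorem \cite[Theorem 1.3.9 and Lemma 1.5.2]{VW}, each subsequence therefore has a further subsequence with a tight weak limit. Fix a linear combination of coordinates of this limit, with characteristic function $\chi$. By \eqref{eq:approx} and \eqref{eq:cf}, for each $\epsilon$ there is $s_\epsilon\ge0$ with $\sup_t|\chi(t)-e^{-s_\epsilon t^2/2}|\le2\kappa\epsilon$. A weak limit of centered normal laws is centered normal, so the limit process is centered Gaussian.
\end{proof}

\section{Necessity}\label{app:B}

In this appendix $P$ is nonatomic. We fix a set $\cJ=\cJ_N$ of sources with $p\jj\ge1/N$. We assume that the event $\Omega_N=\{\kappa^{-1}\le\pi\jj/p\jj\le\kappa\text{ for all }j\in\cJ\}$ has probability tending to one. Except in the proof of Theorem \ref{thm:fixed}, $\cJ$ contains all sources. Let
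\[
\xi_i=\frac rN\sum_j\frac{R_i\jj\rho\jj(W_i)}{\pi\jj},\qquad\text{so that}\qquad\ZN f=\sum_i\xi_if(W_i)-rPf .
\]

\subsection{The Point Process of Heavy Records}

Call a pair $(w,j)$ with $j\in\cJ$ \emph{heavy} if $\rho\jj(w)>p\jj$. For fixed $w$ the $p\jj$ of the heavy pairs add up to less than $1$, so there are finitely many such pairs. Order them by decreasing $\rho\jj(w)/p\jj$, breaking ties by index. Starting from $0$, assign to them consecutive intervals $I_j(w)$ of length $Np\jj$, open on the left and closed on the right. These intervals lie in $(0,N)$. Define
\[
Q(w,u)=\frac{r\rho\jj(w)}{Np\jj}\quad\text{for }u\in I_j(w),
\]
and $Q(w,u)=0$ for all other $u>0$. Then $Q$ is nonincreasing in $u$, and $\int_{I_j(w)}Q(w,u)\,du=r\rho\jj(w)$. Let $\sm$ be the product of $P$ and Lebesgue measure.

On $\Omega_N$, retain each record $(i,j)$ with $R_i\jj=1$ and $(W_i,j)$ heavy, independently with probability $p\jj/(\kappa\pi\jj)$. Outside $\Omega_N$, retain each $(i,j)$ with $(W_i,j)$ heavy independently with probability $p\jj/\kappa$. For each retained pair place a point at $(W_i,u)$, with $u$ drawn independently and uniformly from $I_j(W_i)$. Call the resulting point process $\Pi$. On $\Omega_N$,
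\begin{equation}\label{eq:mass}
Q(W_i,u)\le\kappa\xi_i\quad\text{for each point $(W_i,u)$ that comes from unit $i$.}
\end{equation}

Let $g\ge0$ be bounded and vanish outside $\{Q>0\}$. Then
\begin{equation}\label{eq:mom}
E\,\Pi g=\sm g/\kappa,\qquad\Var(\Pi g)\le2\,\sm g^2/\kappa .
\end{equation}
Indeed, given $\underline W$, the retention indicators have means $p\jj/\kappa$ and nonpositive covariances. So the conditional variance has expectation at most $\sm g^2/\kappa$. The conditional mean is $(\kappa N)^{-1}\sum_i\int_0^Ng(W_i,u)\,du$, and its variance is at most $\sm g^2/\kappa^2$ by the Cauchy--Schwarz inequality. The second moment method now gives
\begin{equation}\label{eq:hit}
\Pr(\Pi(B)\ge1)\ge\frac{\sm(B)}{\sm(B)+2\kappa}\qquad\text{for }B\subset\{Q>0\}.
\end{equation}

\subsection{Test Classes}

In this subsection and the next we assume that
\begin{equation}\label{eq:bdd}
\|\ZN\|_\cF=O_P(1)\quad\text{for every countable }\cF\in\fD .
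\end{equation}

\begin{lemma}\label{lem:ub}
For every $\alpha>0$ there is $\theta_0$ such that, for all large $N$, we have $\Pr(\|\ZN\|_\cG>\theta_0)\le\alpha$ for every finite $\cG\subset L_2(P)$ with $D(\cG)\le1$.
\end{lemma}

\begin{proof}
Otherwise there are $N_k\to\infty$ and such classes $\cG_k$ with $\Pr(\|\mathbb Z_{N_k}\|_{\cG_k}>4^k)>\alpha$. Let $\cF=\bigcup_{k\ge1}2^{-k}\cG_k$. Its envelope is integrable, and we may make it finite everywhere by a change on a null set. By symmetrization, the expected supremum of $|\mathbb G_n|$ over $\bigcup_{k>m}2^{-k}\cG_k$ is at most $2^{1-m}$ for all $n$. The rest of $\cF$ is finite, so $\cF\in\fD$ by \cite[Theorem 1.5.6]{VW}. But $\Pr(\|\mathbb Z_{N_k}\|_\cF>2^k)>\alpha$, which contradicts \eqref{eq:bdd}.
\end{proof}

For measurable $H\ge0$ on $\cW$ write $\|H\|_{2,\infty}^2=\sup_{t>0}t^2P(H>t)$. By the union bound,
\begin{equation}\label{eq:upper2}
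\big\|\sup_lH_l\big\|_{2,\infty}^2\le\sum_l\|H_l\|_{2,\infty}^2 .
\end{equation}
We write $HQ$ for the function $H(w)Q(w,u)$.

\begin{lemma}\label{lem:test}
For every $\epsilon>0$ there is $\theta>0$ such that, for all large $N$ and all $H$ with $\|H\|_{2,\infty}\le2$,
\begin{align}
\sm\{HQ>\theta\}&\le\epsilon,\label{eq:t1}\\
\int_{\{u\le4H(w)^2\}}\min(HQ,\theta)\,d\sm&\le132\kappa\theta .\label{eq:t2}
\end{align}
\end{lemma}

\begin{proof}
We may replace $H$ by $\max(H,1)$. For $k\ge0$ let $A_k=\{2^k\le H<2^{k+1}\}$, so that $P(A_k)\le4^{1-k}$. Fix $N$ and $m$. Divide each of $A_0,\dots,A_m$ into finitely many cells of probability at most $\delta$, and let
\[
\cG=\Big\{\sum_{k=0}^m2^k1_{C_k}:\ C_k\text{ is a cell of }A_k\text{ or is empty}\Big\}.
\]
Put $X_C=\sum_{i\le n}\varepsilon_i1_C(W_i)$. For integers $x$ we have $(|x|-1)_+^4\le x^4-x^2$, and $E(X_C^4-X_C^2)=3n(n-1)P(C)^2$. So the expected maximum of $|X_C|$ over the cells of $A_k$ is at most $1+(3\delta n^2)^{1/4}$. It is also at most $nP(A_k)$. Using the first bound when $2^k\le\sqrt n$ and the second otherwise, we find
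\[
\psi_\cG(n)\le2\sqrt n+2^{m+1}(3\delta)^{1/4}\sqrt n+8\sqrt n .
\]
Hence $D(\cG)\le11$ for small $\delta$. If also $r2^{m+1}\delta\le1$, then
\[
\|\ZN\|_\cG\ge\sum_{k=0}^m2^k\max_{i:W_i\in A_k}\xi_i-1,
\]
where an empty maximum is zero. Apply Lemma \ref{lem:ub} to $\cG/11$, let $m\to\infty$, and use \eqref{eq:mass}. For $\alpha=\min\{10^{-5},\epsilon/(4\kappa)\}$ we obtain $\theta$ such that, for all large $N$ and all $H$,
\begin{equation}\label{eq:Y}
\Pr(Y>\theta)\le\alpha,\qquad Y=\sum_{k\ge0}\max\{H(w)Q(w,u):(w,u)\in\Pi,\ w\in A_k\}.
\end{equation}
A point of $\Pi$ in $\{HQ>\theta\}$ forces $Y>\theta$. So \eqref{eq:hit} gives $\sm\{HQ>\theta\}\le2\kappa\alpha/(1-\alpha)\le\epsilon$.

For \eqref{eq:t2}, let $g=\min(HQ,\theta)1\{u\le4H^2\}$ and $M=\sm g$. Define $Y'$ as $Y$, with $g$ in place of $HQ$. Then $Y'\le Y$ and $Y'\le\Pi g$. The set $\{g>0,\ w\in A_k\}$ has measure at most $4^{k+2}P(A_k)\le64$. By \eqref{eq:hit},
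\[
EY'=\sum_k\int_0^\infty\Pr\big(\Pi\{g>t,\ w\in A_k\}\ge1\big)\,dt\ge\frac M{66\kappa}.
\]
Suppose $M>132\kappa\theta$. Then $EY'/2>\theta$, and \eqref{eq:mom} gives $EY'^2\le M^2/\kappa^2+2\theta M/\kappa\le2M^2/\kappa^2$. The Paley--Zygmund inequality yields $\Pr(Y'>\theta)\ge1/(8\cdot66^2)>10^{-5}$, which contradicts \eqref{eq:Y}.
\end{proof}

\subsection{Construction of the Decomposition}

\begin{prop}\label{prop:dec}
Assume \eqref{eq:bdd} and let $0<\epsilon\le1/2$. For large $N$ there is a decomposition $(\rho\jj)_{j\in\cJ}=\gamma_1+\gamma_2+\gamma_3$ with
\[
\Lambda(\gamma_1)=O(\sqrt N/r),\qquad\|\bar\gamma_2\|_{2,1}=O(1/r),\qquad\mu\{\gamma_3>0\}\le\epsilon .
\]
\end{prop}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:test}.

\emph{Step 1: the first part.} For integers $k\ge0$ with $4^k\le N$, let
\[
q_k(w)=Q(w,4^k),\qquad c_k=\inf\{c\ge0:P(q_k>c)\le4^{-k}\}.
\]
Since $P$ is nonatomic, there is a set $B_k$ with $\{q_k>c_k\}\subset B_k\subset\{q_k\ge c_k\}$ and $P(B_k)=4^{-k}$. Put $H_0=\max_k2^k1_{B_k}$. Summing geometric series gives $\|H_0\|_{2,\infty}^2\le4/3$ and $P(H_0=2^k)\ge\frac234^{-k}$.

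The sets $\{H_0=2^k\}\times(0,4^k]$ are disjoint and have measure at least $2/3$. On the $k$th of them $H_0Q\ge2^kc_k$. So \eqref{eq:t1} shows that $2^kc_k\le\theta$, and then \eqref{eq:t2} shows that
\begin{equation}\label{eq:ck}
\sum_k2^kc_k\le198\kappa\theta .
\end{equation}
Say that a heavy pair $(w,j)$ has \emph{level} $k$ if the right endpoint of $I_j(w)$ lies in $[4^k,4^{k+1})$. Every heavy pair has a level $k\ge0$, because $Np\jj\ge1$. For such a pair $Q(w,\cdot)\le q_k(w)$ on $I_j(w)$. Let $\gamma_1=\rho$ on the pairs that are not heavy and, for each $k$, on the pairs of level $k$ with $q_k(w)\le c_k$. Let $\gamma_1=0$ elsewhere. For each $w$ the intervals of level $k$ have total length less than $4^{k+1}$. Hence, for $t\ge1$,
\[
T_{\gamma_1}(t,w)\le\frac1N\sum_k4^{k+1}1\{rt/N<c_k\}.
\]
For $t<1$ we use $T_{\gamma_1}\le1/t$. With \eqref{eq:ck} we obtain $\Lambda(\gamma_1)\le2+396\kappa\theta\sqrt N/r$.

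Each remaining pair has some level $k$ with $w\in B_k$. Therefore
\begin{equation}\label{eq:slot}
I_j(w)\subset(0,4H_0(w)^2]\quad\text{for all remaining pairs.}
\end{equation}

\emph{Step 2: the third part.} Call a measurable set $B$ \emph{costly} if there is $H_B$ with $\|H_B\|_{2,\infty}\le1$, $B\subset\{H_BQ>\theta\}$ and $\sm(B)>\epsilon\|H_B\|_{2,\infty}^2$. Take a maximal family of disjoint costly sets. It is countable, because $\sm\{Q>0\}\le N$.

We claim that $\sum_B\|H_B\|_{2,\infty}^2\le1$ over this family. If not, some finite subfamily has its sum in $(1,2]$. By \eqref{eq:upper2}, the maximum $H$ of its functions has norm at most $2$, while $\sm\{HQ>\theta\}>\epsilon$. This contradicts \eqref{eq:t1}.

Thus $H_1=\sup_BH_B$, taken to be zero for an empty family, has $\|H_1\|_{2,\infty}\le1$. The set $\{H_1Q\le\theta\}$ meets no member of the family. By maximality,
\[
\sm\{HQ>\theta,\ H_1Q\le\theta\}\le\epsilon\|H\|_{2,\infty}^2\qquad\text{whenever }\|H\|_{2,\infty}\le1 .
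\]
Apply this to $H/t$ and integrate over $t\ge1$. For all such $H$ we get
\begin{equation}\label{eq:tail}
\int_{\{H_1Q\le\theta\}}(HQ-\theta)_+\,d\sm\le\epsilon\theta .
\end{equation}
Let $\gamma_3=\rho$ on those remaining pairs for which $H_1Q>\theta$ on $\{w\}\times I_j(w)$, and let $\gamma_2=\rho$ on the other remaining pairs. Both are zero elsewhere. Then $\mu\{\gamma_3>0\}\le\sm\{H_1Q>\theta\}\le\epsilon$.

\emph{Step 3: the second part.} Let $\|H\|_{2,\infty}\le1$, and write $HQ=\min(HQ,\theta)+(HQ-\theta)_+$. Integrate over the intervals that belong to $\gamma_2$. Use \eqref{eq:slot} and \eqref{eq:t2}, applied to $\max(H,H_0)$, for the first term, and \eqref{eq:tail} for the second. This gives
\[
rP(H\bar\gamma_2)\le(132\kappa+\epsilon)\theta .
\]
Now take $H=G(\bar\gamma_2)^{-1/2}$, where $G(x)=P(\bar\gamma_2\ge x)$. Since $P(G(\bar\gamma_2)\le s)\le s$, we have $\|H\|_{2,\infty}\le1$. On $\{\bar\gamma_2>t\}$ we have $H\ge P(\bar\gamma_2>t)^{-1/2}$. Therefore
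\[
P(H\bar\gamma_2)=\int_0^\infty P(H1\{\bar\gamma_2>t\})\,dt\ge\|\bar\gamma_2\|_{2,1}.\qedhere
\]
\end{proof}

\subsection{Proofs of the Converses}

\begin{proof}[Proof of Theorems \ref{thm:gc} and \ref{thm:main}, necessity]
Each property of $\ZN$ in Theorem \ref{thm:main}, even if assumed only for countable classes, implies \eqref{eq:bdd}. We first deduce \eqref{K}. Since $K_N(\epsilon)$ is nonincreasing in $\epsilon$, we may assume $\epsilon\le1/(2\kappa)$. Take the decomposition of Proposition \ref{prop:dec}. It remains to bound $r\|\bar\gamma_3\|_2$.

For those $N$ with $\|\bar\gamma_3\|_2>0$ let $f_N=\bar\gamma_3/\|\bar\gamma_3\|_2$, so that $D(\{f_N\})\le1$. The event $\mathcal E_N$ of Appendix \ref{app:A} has probability at least $1/2-o(1)$. On it, by \eqref{eq:bias},
\[
r\|\bar\gamma_3\|_2=-\ZN f_N+\frac r{\sqrt N}\GN\{(1-\bar\gamma_3)f_N\}+r\Delta(\gamma_1)f_N+r\Delta(\gamma_2)f_N .
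\]
The four terms on the right are $O_P(1)$. This follows, in order, from Lemma \ref{lem:ub}, Chebyshev's inequality, \eqref{eq:max1}, and $E|\Delta(\gamma_2)f_N|\le2\|\bar\gamma_2\|_2$. The left side is nonrandom, so it is bounded. This proves \eqref{K}.

For \eqref{L}, choose $\varphi:\cW\to[0,1]$ with uniform law under $P$. Let $\cF=\{1\{\varphi\le t\}:t\in\mathbb Q\cap[0,1]\}$, which belongs to $\fD$. Consider any finite partition of its index set. Every point of $[0,1]$ lies in the closure of some block, and all but countably many points of that closure are limits of the block from both sides. Almost surely each $\varphi(W_i)$ is such a point, and then $\ZN$ oscillates by at least $\xi_i$ on that block. By \cite[Theorem 1.5.6]{VW}, asymptotic tightness in $\ell^\infty(\cF)$ therefore implies $\max_i\xi_i\to0$ in probability. The property in (iii) gives the same conclusion by a subsequence argument.

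By \eqref{eq:mass} and \eqref{eq:hit}, $\sm\{Q>\delta\}\to0$ for every $\delta>0$. For large $N$ we have $\delta N/r\ge1$, and then $\sm\{Q>\delta\}=\mu\{\rho>\delta Np/r\}$. This proves \eqref{L}.

Finally, the U-LLN for this class $\cF$ gives asymptotic tightness with $r_N=1$. In that case \eqref{L} is \eqref{eq:lln}.
\end{proof}

\section{Regular, Fixed and Optimal Weights}\label{app:C}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Part (i) follows from Lemma \ref{lem:reg}(a) and from \eqref{eq:cf}, applied to the linear span of $\cF$.

In (ii) it is clear that the bounds on $\Lambda(\rho)$ and $a(\rho)$ imply \eqref{K} and \eqref{L}, respectively. The number $\mu\{\rho>\delta Np/r\}$ is either $0$ or at least $4$, so \eqref{L} gives $a(\rho)=o(N/r)$. If \eqref{K} holds, then so does \eqref{eq:bdd}, and Step 1 of Proposition \ref{prop:dec} applies. Let $(w,j)$ be a heavy pair of level $k$, with $w$ in the cell $C$. Then $4^{k+1}>Np\jj\ge4/P(C)$, so $P(C)>4^{-k}$. As $q_k$ is constant on $C$, this forces $q_k(w)\le c_k$. Hence $\gamma_1=\rho$, and $\Lambda(\rho)=O(\sqrt N/r)$.
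\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Take $r=\sqrt N$.

(i) Let $a=N^{1/4}$. The part $\gamma=\rho1\{\rho\le ap\}$ is regular, and
\[
\Lambda(\rho-\gamma)=a\sqrt{\tau_\rho(a)}+\int_a^\infty\sqrt{\tau_\rho(t)}\,dt\to0 .
\]
By \eqref{eq:max1} we may replace $\Delta(\rho)$ by $\Delta(\gamma)$. For each $j$ we have $\gamma\jj=\rho\jj$ for large $N$. So $\od(\pi\jj)U_j\to\nu\jj\od(p\jj)\Var\jj(\rho\jj f)$ in probability. Moreover,
\[
E\Big[1_{\Omega_N^-}\sum_{j>J}\od(\pi\jj)U_j\Big]\le2\kappa P\Big(f^2\sum_{j>J}\frac{(\rho\jj)^2}{p\jj}\Big).
\]
The right side does not depend on $N$, and tends to zero as $J\to\infty$ by \eqref{eq:elem} and dominated convergence. It also bounds the tails of the series in $\upsilon_\gamma(f,f)$ and $\upsilon_\rho(f,f)$. Thus the conclusion of Lemma \ref{lem:reg}(c) holds, and $\upsilon_\gamma(f,f)\to\upsilon_\rho(f,f)$. Now apply Lemma \ref{lem:reg}(a) and \eqref{eq:cf}.

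(ii) Suppose that \eqref{eq:bdd} holds. Let $\cJ_N=\{j\le J_N\}$, with $J_N\to\infty$ so slowly that the assumptions of Appendix \ref{app:B} hold with $\kappa=2$. Apply Proposition \ref{prop:dec} with $\epsilon=1/2$. For each $j$ we have $\|\gamma_2\jj\|_2=O(N^{-1/2})$ and $P(\gamma_3\jj>0)\le1/(Np\jj)$. So, along a subsequence, $\gamma_1\jj\to\rho\jj$ a.e.\ for all $j$. Fatou's lemma for the sum over $j$ gives $\tau_\rho(t)\le\liminf\tau_{\gamma_1}(t)$ for every $t$. A second application gives $\Lambda(\rho)\le\liminf\Lambda(\gamma_1)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) Take any decomposition in \eqref{eq:K}, and let $K$ be the value of the sum minimized there. By the Cauchy--Schwarz inequality and \eqref{eq:elem}, $\bar\gamma_1\le\sqrt\lambda\,\Lambda(\gamma_1)\le K\sqrt{N\lambda}$ a.e. Therefore
\[
P\Big(N\lambda<\frac1{4K^2}\Big)\le P(\bar\gamma_2+\bar\gamma_3>1/2)\le4K^2 .
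\]
So $d_N\le4K_N(\epsilon)^2$ for every $\epsilon$, which proves the first claim. If $\rho\jj(w)\le\delta Np\jj$ for all $j$, then $N\lambda(w)\ge1/\delta$. Hence $P(N\lambda<1/\delta)\le\mu\{\rho>\delta Np\}$, which proves the second.

(ii) Let $r=r_N^\circ$ and $A=\{N\lambda<r^2\}$. The infimum defining $d_N$ is attained and $r^{-2}\ge d_N$, so $P(A)\le r^{-2}$. Put $\gamma_1=\rho1_{A^c}$, $\gamma_2=\rho1_A$ and $\gamma_3=0$. Then $\|\bar\gamma_2\|_{2,1}\le1/r$. By \eqref{eq:bal}, $a(\gamma_1)\le CN/r^2$. Since $\tau_{\gamma_1}(t)\le1/t$, it follows that $\Lambda(\gamma_1)\le2\sqrt{CN}/r$. Thus $rK_N(0)\le1+2\sqrt C$, which gives \eqref{K}. If $r>C/\delta$, every pair with $\rho\jj(w)>\delta Np\jj/r$ has $w\in A$. Hence
\[
\mu\{\rho>\delta Np/r\}\le\frac r\delta\sum_jP(\rho\jj1_A)\le\frac1{\delta r},
\]
and \eqref{L} follows when $r\to\infty$.
\end{proof}

\end{document}
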